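\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\GG}{\mathbf G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
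\newcommand{\CL}{\mathcal L}
\newcommand{\CE}{\mathscr E}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The prime geodesic theorem for $\SL_4$:\\ remainder term and short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\newpage
\section*{Introduction}

On a compact hyperbolic surface, the trace formula counts the closed geodesics of length at most $\log x$ with remainder $O(x^{3/4})$, see \cite{Ra}. For the modular surface arithmetic methods do better \cite{Iw,SY,AR}, and Bykovskii \cite{By} proved the asymptotic in intervals of essentially the least possible length. Prime geodesic theorems in higher rank are due to Deitmar \cite{De}.

Deitmar and Pavey \cite{DP} consider a cocompact lattice $\Ga\subset\SL_4(\R)$ and its classes in the fundamental Cartan subgroup. For two counting functions of these classes they state
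$$
\pi(x)=2\,\li(x)+O\Big(\frac{x^{3/4}}{\log x}\Big),\qquad
\tilde\pi(x)=8\,\li(x)+O\Big(\frac{x^{3/4}}{\log x}\Big).
$$
This statement needs two corrections. First, the constant $8$ should be $18$. Secondly, the proof does not give the exponent $3/4$. In \cite[\S3.2]{DP}, differencing with step $d$ costs $O(d)$, and the $O(t^D)$ zeros of height at most $t$ on the critical line then cost $x^{1/2}(x/d)^{D-1}$. The best choice of $d$ yields the exponent $1-1/(2D)$. This is $3/4$ for surfaces, where $D=2$, but for $\SL_4$ the Plancherel density leads to $D=5$. So the exponent supplied by the trace formula is $9/10$. The theorem was revisited in \cite{Gu}, and we claim no priority for that exponent.

In this paper we go below $9/10$, show that one cannot go below $3/4$, and determine the distribution of lengths in short intervals. For every congruence lattice we prove
$$
\pi(x)=2\,\li(x)+O(x^{175/198+\ep}),\qquad \tilde\pi(x)=18\,\li(x)+O(x^{175/198+\ep}),
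$$
where $175/198=0.8838\ldots$. For every cocompact lattice both remainders are $\Omega(x^{3/4}/\log x)$. For congruence lattices and the regular classes we prove further that
$$
\pi^\reg(x+h)-\pi^\reg(x)\sim2\big(\li(x+h)-\li(x)\big)\quad\text{as soon as}\quad h/x^{3/4}\to\infty,
$$
and that this range is optimal. In shorter intervals, about which even the bound stated in \cite{DP} gives no asymptotic, the lengths follow a different law. Their density is an explicit almost periodic function of $x^{1/4}$. We prove this law with remainder $O(hx^{-\delta}+x^{5/8+\ep})$, and the exponent $5/8$ is again optimal. The precise statements are Theorems \ref{thm:all}, \ref{thm:PGT} and \ref{thm:short}.

The argument runs as follows. Section \ref{sec:1} evaluates smoothed sums by the trace formula, with the test functions of \cite{DP}. In Section \ref{sec:2} we sort the classes by their characteristic polynomials. The mass of a polynomial is a product of local densities, which behaves like the value at $1$ of an Artin $L$-function of degree three. We replace this product by a short sum, with an error that is small on average, and sum over the polynomials by Poisson summation. The Fourier transform of the main coefficients lives on a quadric cone, which allows us to take this sum almost as long as the number of polynomials. Section \ref{sec:3} combines the two estimates.

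The plan of treating short intervals by a class number formula is Bykovskii's, and that of combining it with a smoothed spectral sum is due to Soundararajan and Young \cite{SY}; see also \cite{AR}. Poisson summation over characteristic polynomials was proposed in \cite{FLN} and is carried out for $\GL_3$ in \cite{DE}. Our large sieve follows \cite{DK,BTZ}, and its combination with H\"older's inequality appears in \cite{LS}.

We close with the limits of the method. We expect the true order of the remainder to be $x^{3/4}/\log x$, but we do not prove the upper bound. A zero-free half-plane $\Re s>7/8$ for Hecke $L$-functions lowers our exponent to $19/22=0.8636\ldots$. That half-plane was announced over $\Q$ and $\Q(\sqrt{-3})$ in \cite{OA}, and zero-free half-planes over all number fields in \cite{Liu}. None of our unconditional results uses these preprints. For lattices which are not congruence lattices, our upper bound remains at $9/10$.

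\section{Characters and the Trace Formula}\label{sec:1}

\subsection{The counting functions}

Let $G=\SL_4(\R)$ and $K=\SO(4)$, and let $\Ga\subset G$ be discrete and cocompact. Let $P=MAN$ be the upper parabolic subgroup of type $(2,2)$, let $B=\SO(2)\times\SO(2)\subset M$, and put
$$
a_l=\diag(e^{-l/8},e^{-l/8},e^{l/8},e^{l/8}),\qquad A^-=\{a_l:l>0\}.
$$
Write $\CE_P(\Ga)$ for the set of classes $[\ga]$ in $\Ga$ that are $G$-conjugate to some $a_lb\in A^-B$. Then $l_\ga=l$ is the length and $N(\ga)=e^l$. Let $u_\ga=(u_1,u_2)\in[-2,2]^2$ be the traces of the two blocks of $b$. The class is \emph{regular}, \emph{half singular} or \emph{fully singular} according as none, one or both of the $u_i$ equal $\pm2$.

Let $G_\ga$ and $\Ga_\ga$ be the centralisers, and put $\vol_\ga=\vol(\Ga_\ga\backslash G_\ga)$. For regular $\ga$ the measure on $G_\ga\cong AB$ is $dl\,db$, with $B$ of mass one. On each type of singular centraliser we fix some Haar measure. Of the first higher Euler characteristic $\chi_1(\Ga_\ga)$ we need only two facts from \cite[\S\S1.2, 1.4]{DP}. It is always $O(\vol_\ga)$. For regular $\ga$ it equals $\vol_\ga/\ell_\ga$, where $\ell_\ga$ is the least positive length in $\Ga_\ga$.

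For a real polynomial $w(u_1,u_2)$ define
$$
\pi_w(x)=\sum_{\substack{[\ga]\in\CE_P(\Ga)\text{ primitive}\\N(\ga)\le x}}\chi_1(\Ga_\ga)w(u_\ga),\qquad
\psi_w(x)=\sum_{\substack{[\ga]\in\CE_P(\Ga)\text{ regular}\\N(\ga)\le x}}\vol_\ga\,w(u_\ga),
$$
and let $\pi_w^\reg$ be the part of $\pi_w$ that comes from regular classes. The functions $\pi$ and $\tilde\pi$ of \cite{DP} belong to $w=1$ and to $w=\tilde w=(4-u_1^2)(4-u_2^2)$. On $[-2,2]^2$ put
$$
d\mu=\frac{\tilde w(u)^{1/2}}{2\pi^2}\,du_1du_2,\qquad\text{so that}\quad\mu(1)=2,\quad\mu(\tilde w)=18.
$$
Implied constants may depend on $\Ga$, $w$ and $\ep$, and $\ep$ may change from line to line.

Write the characteristic polynomial as $f=Z^4-t_1Z^3+t_2Z^2-t_3Z+1$, with discriminant $\Delta$. For $a_lb$ and $y=e^{l/4}$ one has
\begin{equation}\label{eq:t}
t_1=y^{1/2}u_2+y^{-1/2}u_1,\quad t_2=y+y^{-1}+u_1u_2,\quad t_3=y^{1/2}u_1+y^{-1/2}u_2.
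\end{equation}
Further $|\Delta|=\tilde w(u)e^l\CD^2$, where $\CD=\det(1-a_lb\,|\,\mathrm{Lie}\,N)=1+O(1/y)$ is a polynomial in $1/y$, $u_1$ and $u_2$.

\subsection{Arithmeticity}

By Margulis's theorem, $\Ga$ is commensurable with $\GG(\CO_F)$. Here $F$ is a totally real field with a distinguished real place $v_0$, and $\GG$ is a simply connected anisotropic $F$-group with $\GG(F_{v_0})=G$ which is compact at the other real places. Being in the commensurator, $\Ad(\Ga)$ consists of $F$-rational points of the adjoint group. Let $\A$ be the adele ring of $F$, and $\A'$ the adeles away from $v_0$. We call $\Ga$ a \emph{congruence lattice} if $\Ga=\GG(F)\cap\CK$ for a compact open subgroup $\CK\subset\GG(\A')$. Examples are the norm one groups of orders in division algebras of degree four over $\Q$ that split over $\R$.

We often use that the integers of a number field which are bounded at the places not above $v_0$ form a uniformly discrete set at $v_0$.

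\begin{lemma}\label{lem:arith}
{\rm(a)} The function $t_2$ on $\Ga$ takes $O(y)$ values in $[-y,y]$, for $y\ge1$.

{\rm(b)} If $\ga$ is half singular with $|u_i|<2$, then $4-u_i^2\gg1$.
\end{lemma}
\prf
A power of $\ga$ lies in $\GG(\CO_F)$. So its eigenvalues are algebraic integers, of modulus one at all places not above $v_0$.

(a) Every Galois conjugate of $\ga$ over $F$ is $z\ga$ with $z$ central, and $z$ depends only on the coset of $\ga$ modulo $\Ga\cap\GG(F)$. Since $t_2(z\ga)=z^2t_2(\ga)$ and $z^4=1$, the product $t_2(\ga)t_2(\ga')$ lies in $\CO_F$ for $\ga,\ga'$ in the same coset. Its other conjugates are at most $36$ in size. Fix $\ga'$ with $t_2(\ga')\neq0$ in each coset that has such an element.

(b) Let $u_i=2\cos\theta$. Unless $e^{2i\theta}=-1$, the numbers $e^{\pm2i\theta}$ are the only simple eigenvalues of $\Ad(\ga)$, so they are permuted by the Galois group over $F$. By Kronecker's theorem $e^{2i\theta}\neq1$ is a root of unity of bounded degree.
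\qed

\subsection{Test functions}

Let $\varphi\in C_c^\infty(M)$ and $\zeta\in C_c^\infty(N)$ be invariant under conjugation by $K\cap M$, with $\zeta\ge0$ and $\int\zeta=1$. Let $g$ be smooth and supported in $[\log x-2,\log x+2]$, with $x$ large. As in \cite[\S2.1]{DP} put
$$
\Phi\big(kn\,a_lm\,(kn)^{-1}\big)=\zeta(n)\varphi(m)g(l),
$$
and $\Phi=0$ elsewhere. The attracting and repelling planes of the argument determine $kn$ up to $K\cap M$, so $\Phi$ is well defined and lies in $C_c^\infty(G)$. With the measure $dk\,dn\,dm\,dl$, its orbital integral at $a_lm$ is $g(l)\CO_m^M(\varphi)$. Hence
\begin{equation}\label{eq:geom}
\int_{\Ga\backslash G}\sum_{\ga\in\Ga}\Phi(h^{-1}\ga h)\,dh=\sum_{[\ga]}\vol_\ga\,\CO^M_{m_\ga}(\varphi)\,g(l_\ga),
\end{equation}
summed over the classes conjugate to some $a_{l_\ga}m_\ga$ in the support.

\begin{lemma}\label{lem:count}
{\rm(a)} The sum of $\vol_\ga\,\tilde w(u_\ga)^{-1/2}$ over regular classes with $N(\ga)\le x$ is $O(x)$.

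{\rm(b)} $\pi_w^\reg(x)=\int_1^x(\log z)^{-1}d\psi_w(z)+O(x^{1/2})$.
\end{lemma}
\prf
For compact $\Omega\subset G$ the set $\Omega a_l\Omega$ has volume $O(e^l)$, so it contains $O(e^l)$ elements of $\Ga$. Take $\varphi\ge0$ equal to $1$ near $B$. A rotation of the hyperbolic plane by $2\theta$ moves the points of a disc of area $\gg1/|\sin\theta|$ by a bounded amount, so $\CO_b^M(\varphi)\gg\tilde w^{-1/2}$. Now (a) follows from (\ref{eq:geom}).

If $l_\ga=\ell_\ga$, then $\ga$ is primitive and $\vol_\ga=\chi_1(\Ga_\ga)l_\ga$. It remains to bound the total volume of the other regular classes. Unfold as in (\ref{eq:geom}) with the indicator function of $\{ha_lbh^{-1}:h\in\Omega,\ 0<l\le\log x,\ b\in B\}$, where $\Omega$ has interior points. Its orbital integrals are $\gg1$. The elements to be counted have the form $\delta_0\delta^n$ with $n\ge2$ and $\delta_0,\delta\in\Ga$, where $\delta_0\in hBh^{-1}$, $\delta\in hA^-Bh^{-1}$, and $h$ lies in a fixed compact set. There are $O(1)$ choices for $\delta_0$ and $O(x^{1/n})$ for $\delta$, and $n\ll\log x$.
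\qed

\subsection{The unitary dual}

Put $\chi_k(2\cos\theta)=\sin k\theta/\sin\theta$ and
$$
\Theta_{k,k',s}=\chi_k(u_1)\chi_{k'}(u_2)e^{sl}+\chi_{k'}(u_1)\chi_k(u_2)e^{-sl}.
$$
For $\pi\in\hat G$ let $\Theta^*_\pi$ be the mean of its character and of the conjugate character under $\diag(-1,1,1,1)$. It is $1$ or $\frac12$ times the character of an irreducible unitary representation $\Pi$ of $\GL_4(\R)$ that contains $\pi$.

We use Speh's classification of the $\Pi$ \cite{Sp} and the character formula for the Speh representations, see \cite{BR}. A representation induced from a Levi subgroup with a block of size one has character zero on $AB$. So if $\pi$ is non-trivial and $\Theta_\pi^*\ne0$ on $A^-B$, the induced character formula shows that $e^{l/2}\CD\,\Theta_\pi^*$ is $\pm1$ or $\pm\frac12$ times one of the following, with $k,k'\ge1$:
\begin{itemize}
\item[(i)] $\Theta_{k,k',i\tau}$ with $\tau\in\R$. Here $\Pi$ is unitarily induced from $\GL_2\times\GL_2$, and the factors are discrete series of weights $k+1$, $k'+1$, or one-dimensional with index $1$.
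\item[(ii)] $\Theta_{k,k,s}$ with $0<s<\frac14$, for the complementary series.
\item[(iii)] $\Theta_{k,k,1/4}-\Theta_{k+1,k-1,0}$, for the Speh representations.
\end{itemize}
Let $N_\Ga(\pi)$ be the multiplicity of $\pi$ in $L^2(\Ga\backslash G)$.

\begin{lemma}\label{lem:mult}
The sum of $N_\Ga(\pi)$ over the $\pi$ of type {\rm(i)} with given $k,k'$ and $|\tau-\tau_0|\le1$ is $O(kk'S^4)$, where $S=k+k'+|\tau_0|$.
\end{lemma}
\prf
There are $O(1)$ choices for the inducing representation of $M$; fix one. Realise $\Pi$ on vector valued $L^2$-functions on $\bar N$. Let $e$ be the unit vector given by a fixed bump function times the tensor product of the lowest weight vectors. Let $\chi$ be the character by which $AB$ acts on that tensor product when $\tau=\tau_0$.

For $Y$ of norm one, $\|d\Pi(Y)e\|$ is $O(1)$ on $\mathrm{Lie}\,\bar N$ and $O(S)$ on $\mathrm{Lie}\,N$. It is $O(k^{1/2})$ and $O(k'^{1/2})$ on the two planes of symmetric matrices in $\mathrm{Lie}\,M$. On $\mathrm{Lie}\,AB$ we have $\|d\Pi(Y)e-d\chi(Y)e\|\ll1$. Let $U$ be the product of the exponentials of balls in these five spaces, with radii a small multiple of the reciprocal bounds. Then $\vol\,U\gg(kk'S^4)^{-1}$ and $\|\Pi(h)e-\chi(h)e\|\le\frac12$ on $U$, where $\chi$ is evaluated on the $AB$-component of $h$.

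So $\phi=\bar\chi1_U$ satisfies $\|\Pi(\phi)\|\ge\frac12\vol\,U$. Hence $\|\pi(\phi)\|\ge\frac12\vol\,U$ holds for $\phi$ or for its conjugate under $\diag(-1,1,1,1)$. On the other hand the square of the Hilbert--Schmidt norm of $\phi$ on $L^2(\Ga\backslash G)$ is $O(\|\phi\|_2^2)=O(\vol\,U)$.
\qed

\subsection{Smoothed sums}

An Euler--Poincar\'e function on $\SL_2(\R)$ has orbital integral $1$ on regular elliptic elements and $0$ on hyperbolic ones, and takes the same negative value at $\pm1$; see \cite{La} and \cite[\S1.3]{DP}. Let $\varphi$ be a product of two of these on the identity component of $M$, averaged over $K\cap M$, suitably scaled, and multiplied by $w(\tr m_1,\tr m_2)$. Then (\ref{eq:geom}) becomes
$$
\CL(w,g)=\sum_{[\ga]\in\CE_P(\Ga)}c_\ga\vol_\ga\,w(u_\ga)g(l_\ga).
$$
Here $c_\ga=1$ on regular classes, while $c_\ga$ is a negative constant on each type of half singular class and a positive constant on the fully singular ones. For $r\ge1$ put
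$$
w_r(u_1)=r^{-2}\chi_r(u_1)^2=r^{-2}\sum_{j=1}^r\chi_{2j-1}(u_1).
$$

\begin{proposition}\label{pro:smooth}
Let $T\ge1$, and suppose that $\int|g^{(j)}|\ll_jT^{j-1}$ for all $j\ge1$. Then
$$
\CL(w,g)=\mu(w)\int e^lg(l)\,dl+O(x^{3/4}+x^{1/2}T^4).
$$
If $T=1$, and $w$ is $w_r(u_1)$ or $w_r(u_1)(4-u_2^2)$, then uniformly in $r$
$$
\CL(w,g)\ll xr^{-2}+x^{3/4}+x^{1/2}r^4.
$$
\end{proposition}
\prf
The Weyl group of $AB$ in $G$ has order four, and the stabiliser of $A^-$ has order two. The trace formula and Weyl's integration formula therefore give
$$
\CL(w,g)=\sum_{\pi\in\hat G}N_\Ga(\pi)\iint e^l\CD^2\,\Theta_\pi^*\,w(u)g(l)\,d\mu\,dl.
$$
The trivial representation gives the main term with error $O(x^{3/4})$. The products $\chi_k(u_1)\chi_{k'}(u_2)$ are orthogonal for $\mu$, and $\CD w$ is a polynomial in $u$. So only bounded $k,k'$ contribute. In types (ii) and (iii) this bounds the infinitesimal character, which leaves finitely many terms, each $O(x^{3/4})$. By partial integration, a term of type (i) is $O(x^{1/2}(1+|\tau|)^{-1}(1+|\tau|/T)^{-10})$. Lemma \ref{lem:mult} now gives the first claim.

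In the second claim $\mu(w)\ll r^{-2}$. One of $k,k'$ is bounded, the other is $O(r)$, and the coefficients of $\CD w$ in the orthogonal basis are $O(r^{-2})$. Types (ii) and (iii) are as before, and type (i) gives $O(x^{1/2}r^{-2}\sum_{k\ll r}k^5)$.
\qed

\section{Analysis of the Local Densities}\label{sec:2}

In this section $\Ga=\GG(F)\cap\CK$ is a congruence lattice. Let $L$ be the quadratic \'etale $F$-algebra over which $\GG$ becomes an inner form. It is a field, or else $F=\Q$ and $L=\Q\times\Q$. Then $t_3=\bar t_1$, and the characteristic polynomial is an $F$-morphism
$$
c=(t_1,t_2):\GG\to V=L\times F.
$$
We identify $f$ with $(t_1,t_2)$, and we put $V(\CO)=\CO_L\times\CO_F$. At $v_0$ the space $V$ is $\R^3$ with coordinates $t_1,t_2,t_3$. On $L\otimes\A$ and on $\A$ take products of local Haar measures for which $L$ and $F$ have covolume one, with Lebesgue measure at $v_0$.

The group $\CK$ is a finite disjoint union of products $\prod_v\CK_v$ of compact open sets. Everything below is linear in the probability measure on $\CK$, so we argue with one such product and average at the end.

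For a prime $\p$ write $q=q_\p=|\p|$ for its norm, and for real $v$ put $q_v=2$. Call $\p$ \emph{good} if it has large residue characteristic and is unramified in $L$, the set $\CK_\p$ is a hyperspecial subgroup, and the local integers have measure one.

\subsection{The local densities}

For $v\ne v_0$ let $\nu_v$ be the density of the image under $c$ of the probability measure on $\CK_v$. For good $\p$ let $\epsilon_\p$ be $1$ or $-1$ as $\p$ is split or inert in $L$. Let $U_\p$ be the group of the $q-\epsilon_\p$ elements of norm one in $\CO_L/\p$. For $z\in U_\p$ put
$$
\ell_z(f)=z^2+\bar z^2-(zt_1+\bar z\bar t_1)+t_2\in\Fq,
$$
which is $z^{-2}f(z)$. On $V(\CO_\p)$ define
\begin{equation}\label{eq:a}
a_\p(f)=\epsilon_\p\sum_{z\in U_\p}\Big(1_{\ell_z(f)=0}-\frac1q\Big).
\end{equation}
At all other places put $a_v=0$.

\begin{lemma}\label{lem:local}
One can write $\nu_v=a_v/q_v+\sum_{k\ge0}\beta_{v,k}$ with $\int\beta_{v,0}=1$ and $\int\beta_{v,k}=0$ for $k\ge1$, so that the following holds.

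{\rm(a)} For real $v$ the $\beta_{v,k}$ are smooth and supported in a fixed compact set, and their derivatives of order $j\ge0$ are $O_j(2^{kj-k/2})$.

{\rm(b)} The function $\beta_{\p,k}$ is supported on $V(\CO_\p)$ and periodic modulo $\p^{k+c_\p}$, where $c_\p=0$ for good $\p$. Moreover $\beta_{\p,0}$ is constant there, and $\beta_{\p,1}\ll q^{-2}$. For $k\ge2$ we have $\beta_{\p,k}\ll q^{-1}$, and $\beta_{\p,k}(f)=0$ unless $\p^{k-1}\mid\Delta(f)$.
\end{lemma}
\prf
(a) By Weyl's integration formula $\nu_v$ is a multiple of $|\Delta|^{1/2}$ on $c(\CK_v)$, and $\Delta$ vanishes on the boundary of this set. So $\nu_v$ is H\"older continuous with exponent $\frac12$. Convolve it with a fixed bump function at the scales $2^{-k}$ and take successive differences.

(b) Let $\p$ be good, and let $\nu_{\p,k}$ be the mean of $\nu_\p$ over classes modulo $\p^k$. Put $\beta_{\p,0}=1$, $\beta_{\p,1}=\nu_{\p,1}-1-a_\p/q$, and $\beta_{\p,k}=\nu_{\p,k}-\nu_{\p,k-1}$ for $k\geq2$.

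There is one semisimple class in $\GG(\Fq)$ with polynomial $f$. Its centraliser $C$ has $q^{\dim C-3}$ unipotent elements, whence $\nu_{\p,1}(f)=q^{\dim C}/|C(\Fq)|$. The centraliser in $\GL_4(\Fq)$ or $\mathrm U_4(\Fq)$ has order $(q-\epsilon_\p)|C(\Fq)|$ and is a product of general linear and unitary groups. Each of the $n$ distinct roots of $f$ in $U_\p$ gives a factor whose order, divided by the leading power of $q$, is $1-\epsilon_\p/q+O(q^{-2})$. The other factors give $1+O(q^{-2})$. Thus $\nu_{\p,1}=1+\epsilon_\p(n-1)/q+O(q^{-2})$. Since $a_\p=\epsilon_\p(n-1)+1/q$, we get $\beta_{\p,1}\ll q^{-2}$.

Next we use a theorem of Cluckers, Glazer and Hendel \cite[Theorem A and \S4]{CGH}. Consider a dominant morphism of $\Z$-schemes of finite type which over $\Q$ is a flat map of smooth, geometrically irreducible varieties whose fibres have rational singularities. The theorem says that the normalised numbers of points of a fibre modulo $\p^k$ and modulo $\p$ differ by $O(1/q)$, uniformly in $k$, in the fibre, and in the local field of large residue characteristic. The map $c$ is flat and its fibres have rational singularities \cite{St,He}. We apply the theorem to the family of quasi-split groups $\mathrm{SU}_4$ attached to $\sqrt\delta$, with $\delta\in\mathbb G_m$ as an extra coordinate on source and target. It gives $\nu_{\p,k}-\nu_{\p,1}\ll1/q$.

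Finally let $\Delta(f)$ have valuation $j$. We claim that $\nu_\p$ is constant on $f+\p^{j+1}V(\CO_\p)$, which proves the assertion on the support. Suppose that $c(h)$ lies in this class, and put $e=\lfloor j/2\rfloor$. The Gram determinant of $dt_1,dt_2,dt_3$ for the trace form is a unit times $\Delta$, as one sees on a maximal torus. So some $3\times3$ minor of $dc_h$ has valuation at most $e$, and the image $\Lambda$ of $dc_h$ contains $\p^eV(\CO_\p)$. By Hensel's lemma, $c$ maps Haar measure on the class of $h$ modulo $\p^{e+1}$ to a uniform measure on $c(h)+\p^{e+1}\Lambda$. This coset contains the class of $f$, since $2e+1\le j+1$. The claim follows.

At each of the finitely many other primes $\nu_\p$ is bounded, by Harish-Chandra's bound for normalised orbital integrals \cite{HC}. The last argument holds there with a bounded shift $c_\p$ of the exponents. We take the mean over $V(\CO_\p)$ for $\beta_{\p,0}$, and the means modulo $\p^{k+c_\p}$ for $\nu_{\p,k}$.
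\qed

\begin{lemma}\label{lem:disc}
Let $j\ge1$. The proportion of $f\in V(\CO_\p)$ with $\p^j\mid\Delta$ is $O(q^{-(j+1)/2})$. For fixed $t_2$, the proportion of $t_1$ with $\p^j\mid\Delta$ is $O(q^{-\lceil j/6\rceil})$, and hence $O(q^{-(j+1)/7})$.
\end{lemma}
\prf
Every $f$ with $\Delta\neq0$ comes from the maximal compact subgroup of a maximal torus of the quasi-split form \cite{St}. There are boundedly many classes of such tori. With respect to the form $\bigwedge d\log e_i$, for a basis $e_i$ of the characters, the Jacobian of $c$ on the torus has absolute value $|\Delta|_\p^{1/2}$. For a ramified torus the maximal compact subgroup has volume $O(q^{-1/2})$, see \cite{GG}. For an unramified torus the part on which $\p\mid\Delta$ has volume $O(1/q)$. Therefore $\int_{\p\mid\Delta}|\Delta|_\p^{-1/2}df\ll q^{-1/2}$, which gives the first claim.

For the second, $\Delta(t_1+s,t_2)$ is a sextic in $s\in\CO_\p$ with leading coefficient $-4$. For odd $\p$ its zeros modulo $\p^j$ lie in at most six classes modulo $\p^{\lceil j/6\rceil}$. At $\p\mid2$ the exponent changes by a bounded amount.
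\qed

Let a bar denote integration over $t_1$ with $t_2=t$ fixed. Then $\bar a_\p=0$ by (\ref{eq:a}). The two lemmas give $\bar\beta_{\p,1}\ll q^{-2}$ and $\bar\beta_{\p,k}\ll q^{-1-k/7}$ for $k\ge2$, and $\bar\beta_{v,k}\ll2^{-k/2}$ for real $v$. Consequently
\begin{equation}\label{eq:sigma}
\prod_{v\ne v_0}\sum_{k\ge0}q_v^{k/8}\sup|\bar\beta_{v,k}|<\infty.
\end{equation}
So $\sigma(t)=\prod_{v\ne v_0}\bar\nu_v(t)$ is a continuous function of compact support on $\A'$, with integral one. It is the density of the distribution of $t_2$ on $\CK$.

\subsection{The mass of a polynomial}

Let $f\in V(\CO)$ have $\Delta\ne0$. It belongs to an element of the quasi-split inner form \cite{St}, whose centraliser is a torus $T_f$. Let $\rho_f$ be the three-dimensional Artin representation of $F$ on the characters of $T_f$. It acts through $S_4\times\{\pm1\}$, which is the group of signed permutation matrices of size three. So $\rho_f$ and $\rho_f\otimes\rho_{f'}$ are sums of representations induced from characters of order at most two. For good $\p\nmid\Delta$ the proof of Lemma \ref{lem:local} shows that
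\begin{equation}\label{eq:frob}
\nu_\p(f)=L_\p(1,\rho_f),\qquad a_\p(f)=\tr\rho_f(\mathrm{Frob}_\p)+1/q.
\end{equation}
Call $f$ \emph{generic} if its Galois group over $L$ (over $\Q$, if $L=\Q\times\Q$) is $S_4$. Then $\rho_f$ is irreducible. Whenever $\rho_f$ has no invariant vector put
$$
\Sg(f)=L(1,\rho_f)\prod_\p\frac{\nu_\p(f)}{L_\p(1,\rho_f)}\prod_{\substack{v\text{ real}\\v\ne v_0}}\nu_v(f).
$$
Let $\nu_0(f)\,dt_1dt_2dt_3$ be the image of $e^l\CD^2\,dl\,d\mu$ under (\ref{eq:t}). Computing the Jacobian gives
\begin{equation}\label{eq:nu0}
\nu_0(f)=\frac2{\pi^2}\,y^2\,\tilde w(u)^{1/2}\big(1+O(1/y)\big)
\end{equation}
for $|u_1|,|u_2|<2$. We put $\nu_0=0$ on all other polynomials.

\begin{proposition}\label{pro:mass}
Let $f\in V(\CO)$ with $\nu_0(f)>0$, and let $m(f)$ be the sum of $\vol_\ga$ over the classes of $\Ga$ with polynomial $f$. If $f$ is generic then $m(f)=\nu_0(f)\Sg(f)$. In all cases $m(f)\ll y^\ep\nu_0(f)$.
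\end{proposition}
\prf
As $\GG$ is anisotropic, $m(f)=0$ unless $T_f$ is anisotropic, which we assume. Take $\Phi$ with orbital integral $1$ on both real classes with polynomial $f$, and put $\phi=\Phi\otimes1_\CK/\vol(\CK)$. Use the Tamagawa measure on $\GG(\A)$. By strong approximation
$$
m(f)=\int_{\GG(F)\backslash\GG(\A)}\sum_{\ga\in\GG(F),\ c(\ga)=f}\phi(h^{-1}\ga h)\,dh.
$$
By the pre-stabilisation of Langlands and Kottwitz \cite[\S9]{Ko}, this equals the Tamagawa number of $\GG$, which is $1$, times a sum of adelic $\kappa$-orbital integrals of $\phi$. Here $\kappa$ runs over the characters of the group of Galois coinvariants of $X_*(T_f)$. That group has bounded order. For generic $f$ it is trivial, since the root lattice $A_3$ has no non-zero coinvariants under $S_4$.

The term $\kappa=1$ is the integral of $\phi$ over the adelic fibre $c^{-1}(f)$, for the quotient of the Tamagawa measures of $\GG$ and $T_f$. The quotient of the gauge forms is an invariant rational form on the fibre. By the product formula we may replace it by the quotient of the gauge forms of $\GG$ and $V$, compare \cite[\S3]{FLN}. The local integrals are then $\nu_0(f)$ and the $\nu_v(f)$, and the convergence factors for $T_f$ are the $L_\p(1,\rho_f)$. So this term is $\nu_0(f)\Sg(f)$.

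For $\Phi\ge0$ every other term is at most as large in absolute value. Finally $L(1,\rho_f)\ll y^\ep$, as a product of non-principal Hecke $L$-values. The primes dividing $\Delta$ contribute a bounded factor each, so $\Sg(f)\ll y^\ep$.
\qed

\subsection{Two families of polynomials}

We call $\eta$ \emph{admissible} if $\eta=\frac1{19}$, or if $\frac1{19}<\eta\le\frac18$ and no $L$-function of a quadratic Hecke character of a cubic extension of $F$ vanishes in $\Re s>1-\eta$. For large $x$ we treat two cases together.
\begin{itemize}
\item[(I)] $X=x^{\ep_0}$ with $0<\ep_0<\frac1{16}$ fixed, and $I=\{t\}$ with $t\in\CO_F$. Put $H=1$, $R=X^{1/2}$ and $\alpha=\frac17$. Let $\eta>0$ be small in terms of $\ep_0$.
\item[(II)] $X=x^{1/8}$, the number $\eta$ is admissible, and $T=x^{1/(10+8\eta)}$. Put $H=x^{1/4}/T$, $R=T^4$ and $\alpha=\frac12$. Let $I$ be an interval of length $O(H)$.
\end{itemize}
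In both cases $I$ consists of numbers of size $O(x^{1/4})$. Put $Y=X^2H$ and $Q=R^{\eta/\alpha}$. One checks that
\begin{equation}\label{eq:par}
Q\le X,\qquad Q^3\le R,\qquad 3\eta\le\tfrac{19}{20}\alpha,\qquad R^\eta\le X^{1/2}.
\end{equation}
In case (II) we also have $x^{1/11}\le T\le x^{1/10}$, $Q\le T$, $H\ge X$ and $YR^{-\eta}=R$.

Let $z\in\R^2$ have size $O(x^{1/8})$. Let $\CF$ be the set of $f\in V(\CO)$ that lie in a large fixed compact set at the real places $v\ne v_0$, and satisfy $(t_1,t_3)=z+O(X)$ at $v_0$. We require $t_2=t$ in case (I), and $t_2$ within $O(1)$ of $I$ in case (II). Then $|\CF|\ll Y$, and the norm of $\Delta$ is $O(x)$ on $\CF$.

\begin{lemma}\label{lem:generic}
The number of non-generic $f\in\CF$ is $O(YX^{-1/2}\log X)$.
\end{lemma}
\prf
Fix $t_2=t$. The surface $\sum_{i<j}z_iz_j=t$ in the torus $z_1z_2z_3z_4=1$ is absolutely irreducible over every field. Indeed its Newton polytope is an octahedron, with triangular faces and primitive edges, and so is not a proper sum of lattice polytopes. Apply the Lang--Weil estimate to its twists by a $4$-cycle and by a $3$-cycle. For large $\p$ split in $L$, each of these two factorisation types occurs for a positive proportion of the $t_1$ modulo $\p$, uniformly in $t$.

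A subgroup of $S_4$ with elements of both types is $S_4$. So a non-generic $f$ avoids one of the types at all such $\p$. After multiplication by a unit, $t_1$ lies in a ball of radius $O(X^{1/[F:\Q]})$. The large sieve for the $\CO_F$-module $\CO_L$ \cite[\S12.1]{Se}, with primes of norm at most $X^{1/2}$, leaves $O(X^{3/2}\log X)$ values.
\qed

\subsection{The Artin $L$-functions}

Write $L(s,\rho_f)=\sum_\n b_f(\n)|\n|^{-s}$. For generic $f$ put
$$
E(f)=\sup_{U>0}\ \min(U,R)^\eta\,\Big|\sum_{|\n|>U}\frac{b_f(\n)}{|\n|}\Big|.
$$

\begin{lemma}\label{lem:sieve}
$\sum_{f\in\CF\text{ generic}}E(f)^{20}\ll x^\ep Y$.
\end{lemma}
\prf
The function $L(s,\rho_f)$ belongs to a non-trivial quadratic character of a cubic extension of $F$. Its conductor is $O(x)$. For outside a fixed finite set of primes, inertia acts tamely and permutes the roots of $f$, and at the remaining primes the exponent is bounded. In the same way $\rho_f\otimes\rho_{f'}$ has conductor $O(x^6)$.

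Suppose first that we are in case (II) with $\eta>\frac1{19}$. By Littlewood's argument the zero-free half-plane gives $L(s,\rho_f)\ll(x|s|)^\ep$ for $\Re s\ge1-\eta+\ep$. Perron's formula then gives $E(f)\ll x^\ep$.

In the remaining cases we use a large sieve. Let $\mathbf m=(\mathbf m_\p)$ run over families of partitions with at most three parts, almost all empty, and put $|\mathbf m|=\prod q^{|\mathbf m_\p|}$. Let $s_{\mathbf m}(f)$ be the product of the corresponding Schur polynomials in the inverse roots of the $L_\p(s,\rho_f)$. It is real. By Cauchy's identity,
$$
\sum_{\mathbf m}s_{\mathbf m}(f)s_{\mathbf m}(f')|\mathbf m|^{-s}
$$
equals $L(s,\rho_f\otimes\rho_{f'})$ times a product over the ramified primes which is $O(x^\ep)$ for $\Re s\geq\ep$. If $\rho_f\not\cong\rho_{f'}$, this $L$-function is a product of entire Hecke $L$-functions. Shifting the contour to $\Re s=\ep$, we see that a smoothed sum of $s_{\mathbf m}(f)s_{\mathbf m}(f')$ of length $W\le x^{O(1)}$ is $O(x^{3+\ep})$.

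If $\rho_f\cong\rho_{f'}$ we use the trivial bound $O(x^\ep W)$. In this case the roots of $f'$ are units of logarithmic height $O(\log x)$ in the splitting field of $f$, which has bounded degree. So there are only $O(x^\ep)$ such $f'$. By duality,
$$
\sum_{f\in\CF\text{ generic}}\Big|\sum_{|\mathbf m|\le W}c_{\mathbf m}s_{\mathbf m}(f)\Big|^2\ll x^\ep(W+Yx^3)\sum|c_{\mathbf m}|^2.
$$

Let $E_U(f)$ be the maximum of $|\sum_{U<|\n|\le U'}b_f(\n)/|\n|\,|$ over $U'\le2U$. The cut-off at $U'$ can be removed by an additive Fourier integral, at the cost of a logarithm. By Pieri's rule, the $k$-th power of the resulting sum is a combination of the $s_{\mathbf m}(f)$ with $|\mathbf m|\le(2U)^k$, whose coefficients are $O(x^\ep U^{-k})$ and independent of $f$. Hence for bounded $k$
$$
\sum_fE_U(f)^{2k}\ll x^\ep\qquad\text{if}\quad Yx^3\le U^k\le x^{O(1)}.
$$
For $U\geq x^\ep$ take the least $k\ge10$ with $U^k\ge Yx^3$. Either $k=10$, or $k\le\frac{11}{10}\log(Yx^3)/\log U$. H\"older's inequality gives
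$$
\Big(\frac1Y\sum_fE_U(f)^{20}\Big)^{1/20}\ll x^\ep\max(Y^{-1/20},U^{-\eta'}),\qquad\eta'=\frac5{11}\cdot\frac{\log Y}{\log(Yx^3)}.
$$
For $U<x^\ep$ this is trivial. In case (II) with $\eta=\frac1{19}$ we have $Y=x^{40/99}$ and $R=x^{38/99}$. So $Y^{-1/20}=R^{-\eta}$ and $\eta'=\frac{200}{3707}>\eta$. Thus the right side is $O(x^\ep\min(U,R)^{-\eta})$, and the same holds in case (I) because $\eta$ is small. The terms with $|\n|$ beyond a large power of $x$ are negligible by the convexity bound. Summing over dyadic $U$ proves the lemma.
\qed

\subsection{Summation over the polynomials}

Let $\omega$ be a fixed function of compact support on $\R^2$ that is H\"older continuous with exponent $\frac12$. We view it as the function $\omega(((t_1,t_3)-z)/X)$ of $f$, and decompose it as $\sum_k\beta_{v_0,k}$ in the manner of Lemma \ref{lem:local}(a).

A \emph{modulus} is a family $\q=(k_v)$ of integers $k_v\ge0$, almost all zero, indexed by all places including $v_0$. Put $|\q|=\prod q_v^{k_v}$ and $\beta_\q=\prod\beta_{v,k_v}$, and let $\#\q$ be the number of non-zero $k_v$. Multiplying out the product that defines $\Sg$ gives, for generic $f$,
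\begin{equation}\label{eq:expand}
\omega(f)\Sg(f)=\sum_\q\beta_\q(f)\sum_{(\n,\q)=1}\frac{a_\n(f)}{|\n|}.
\end{equation}
Here $\n$ runs, in order of norm, over squarefree products of good primes with $k_\p=0$, and $a_\n=\prod_{\p\mid\n}a_\p$. The expansion is legitimate, and the inner sum can be estimated, for the following reason. By (\ref{eq:frob}) the series $\sum a_\n|\n|^{-s}$ is $L(s,\rho_f)$ times a Dirichlet series whose absolute sum at $s=\frac34$ is $O(x^\ep C^{\#\q})$, for a constant $C$. So for $1\le U\le R$
\begin{equation}\label{eq:tail}
\sum_{(\n,\q)=1}\frac{a_\n(f)}{|\n|}\ll x^\ep C^{\#\q},\qquad
\sum_{\substack{(\n,\q)=1\\|\n|>U}}\frac{a_\n(f)}{|\n|}\ll x^\ep C^{\#\q}E(f)U^{-\eta}.
\end{equation}
Let $\rad$ denote the radical of an ideal. We shall use that $\sum_{|\ee|\le x}1/|\rad\ee|\ll x^\ep$. By Lemma \ref{lem:local} this implies
\begin{equation}\label{eq:sup}
\sum_{|\q|\le Q}\sup|\beta_\q|\ll x^\ep.
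\end{equation}

\begin{lemma}\label{lem:moduli}
For $f\in\CF$ with $\Delta\ne0$ we have $\sum_\q C^{\#\q}|\beta_\q(f)|\ll x^\ep$. The sum over these $f$ of
$$
J(f)=\sum_\q C^{\#\q}|\beta_\q(f)|\min(|\q|,X)^\alpha
$$
is $O(x^\ep Y)$.
\end{lemma}
\prf
We may treat separately the real places, the primes with $k_\p=1$, and the primes with $k_\p\ge2$. In both sums the first two kinds contribute a factor $O(x^\ep)$. The third part of $\q$ is $\dd\rad\dd$ for one of the $O(x^\ep)$ divisors $\dd$ of $\Delta$, and its weight is $O(x^\ep/|\rad\dd|)$. This proves the first claim.

Let $\ee\mid\dd$ be maximal subject to $|\ee|\le X$. Then
$$
\frac{\min(|\dd\rad\dd|,X)^\alpha}{|\rad\dd|}\le\frac{|\ee\rad\ee|^\alpha}{|\rad\ee|}.
$$
This is clear if $\ee=\dd$. Otherwise $X<|\ee\p|$ for some $\p\mid\dd$, and one checks the cases $\p\mid\ee$ and $\p\nmid\ee$. Since $|\ee|\le X$, Lemma \ref{lem:disc} shows that $O(x^\ep Y|\ee\rad\ee|^{-\alpha})$ elements of $\CF$ have $\ee\mid\Delta$. Now sum over $\ee$.
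\qed

\begin{proposition}\label{pro:sum}
Let $S$ be the sum of $\omega(f)\Sg(f)$ over the generic $f\in V(\CO)$ with $t_2\in I$. There is $\delta>0$, depending on $\ep_0$, such that
\begin{align*}
S&=\sigma(t)X^2{\textstyle\int}\omega+O(X^2x^{-\delta})&&\text{in case \rm(I)},\\
S&=|I|\,X^2{\textstyle\int}\omega+O(x^\ep R)&&\text{in case \rm(II)}.
\end{align*}
\end{proposition}
\prf
For all $f\in V(\CO)$ define
$$
\Sigma(f)=\sum_{|\q|\le Q}\beta_\q(f)\sum_{\substack{(\n,\q)=1\\|\n|\le R/|\q|^3}}\frac{a_\n(f)}{|\n|}.
$$
This is $O(x^\ep)$ by (\ref{eq:sup}). For generic $f$, we combine (\ref{eq:par}), (\ref{eq:expand}) and (\ref{eq:tail}) with H\"older's inequality in $\q$ and obtain
$$
\omega(f)\Sg(f)-\Sigma(f)\ll x^\ep R^{-\eta}\big(J(f)+J(f)^{19/20}E(f)\big).
$$
By Lemmas \ref{lem:generic}, \ref{lem:sieve} and \ref{lem:moduli}, therefore,
$$
S=\sum_{f\in V(\CO),\ t_2\in I}\Sigma(f)+O(x^\ep YR^{-\eta}).
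$$

In case (I) apply Poisson summation in $t_1$. As $|\n||\q|\le X^{1/2}$, all non-zero frequencies are negligible. The zero frequency vanishes unless $\n=1$ and $k_{v_0}=0$. By (\ref{eq:sigma}) the remaining terms add up to $X^2\int\omega\cdot(\sigma(t)+O(Q^{-1/8}))$.

In case (II) replace the indicator function of $I$ by a sum of $O(\log x)$ smooth bumps, changing it only within $O(1)$ of the endpoints. Each bump has some length $H'$ with $1\le H'\ll H$, and derivatives $O_j(H'^{-j})$. The change costs $O(x^\ep X^2)$, which is acceptable.

For each bump apply Poisson summation on $V(F)\subset V(\A)$, with the pairing $\xi_1t_1+\bar\xi_1\bar t_1+\xi_2t_2$. The frequency $\xi=0$ occurs only for $\n=1$ and $|\q|=1$, and gives the main term. By (\ref{eq:a}), the Fourier transform of $a_\p$ has absolute value $1/q$ on its support. There $\xi$, multiplied by a uniformiser, reduces to a non-zero multiple of $(-z',1)$ for some $z'\in U_\p$. So for $\n\ne1$ only those $\xi$ occur for which $\xi_1$ and $\xi_2$ are invertible and
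\begin{equation}\label{eq:cone}
\xi_1\bar\xi_1-\xi_2^2\in\p^{-1}\CO_\p\qquad\text{for all }\p\mid\n.
\end{equation}

Fix $\q$, with finite part $\q_0$, and a dyadic range $|\n|\asymp U$ with $\n\neq1$. Each pair $(\n,\xi)$ contributes $O(x^\ep X^2H'U^{-2})$ times the supremum of the finite part of $\beta_\q$. The denominator of $\xi$ divides $\mathfrak c\n\q_0$ for a fixed ideal $\mathfrak c$. By Minkowski's theorem choose $0\ne r_\n\in\mathfrak c\n\q_0$ with all conjugates $O((U|\q_0|)^{1/[F:\Q]})$, and put $\zeta=r_\n\xi\in V(\CO)$.

Up to negligible terms, $\xi$ has size at most $x^\ep2^{k_v}$ at each real $v\ne v_0$. At $v_0$ we have $\xi_1\ll x^\ep2^{k_{v_0}}/X$ and $\xi_2\ll x^\ep/H'$. Since $\zeta_1$ and $\zeta_2$ are invertible, there are
$$
O\big(x^\ep(U|\q|/X)^2\big)\text{ choices of }\zeta_1\quad\text{and}\quad O\big(x^\ep U|\q|/H'\big)\text{ choices of }\zeta_2.
$$
By (\ref{eq:cone}), $\n$ divides $\zeta_1\bar\zeta_1-\zeta_2^2$. If this number is not zero, then $\zeta$ leaves $O(x^\ep)$ choices of $\n$. These terms contribute $O(x^\ep U|\q|^3)=O(x^\ep R)$. If it is zero, then $\zeta_2$ leaves $O(x^\ep)$ choices of $\zeta_1$, and there are $O(U)$ choices of $\n$. These terms contribute $O(x^\ep X^2|\q|)$.

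For $\n=1$, the bound $|\q|\le x^{1/10}$ forces $\xi_1=0$, and the terms with $\xi_2\ne0$ again give $O(x^\ep X^2|\q|)$. Finally $X^2Q\le x^{1/4}T\le R$, and we sum over $\q$ as in (\ref{eq:sup}).
\qed

\section{Prime Geodesic Theorems for $\SL_4(\R)$}\label{sec:3}

Recall that $w$ is any real polynomial, and that the functions $\pi$ and $\tilde\pi$ have $\mu(w)=2$ and $\mu(w)=18$.

\begin{theorem}\label{thm:all}
For every cocompact lattice $\Ga$,
$$
\pi_w(x)=\mu(w)\,\li(x)+O(x^{9/10}).
$$
If $w\ge0$ on $[-2,2]^2$ and $w(0,0)>0$, then for all small $c>0$
$$
\limsup_{x\to\infty}\frac{\pi_w(x+cx^{3/4})-\pi_w(x)}{cx^{3/4}/\log x}\gg\log\frac1c.
$$
In particular $\pi_w(x)-\mu(w)\li(x)=\Omega(x^{3/4}/\log x)$. The same statements hold for $\pi_w^\reg$.
\end{theorem}

\begin{theorem}\label{thm:PGT}
For every congruence lattice $\Ga$,
$$
\pi_w(x)=\mu(w)\,\li(x)+O(x^{175/198+\ep}).
$$
More generally the exponent $\frac12+\frac2{5+4\eta}+\ep$ holds for every admissible $\eta$.
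\end{theorem}

Let $\varrho_w$ be the density of the product $u_1u_2$ under $w\,d\mu$. It is supported in $[-4,4]$, and $\varrho_w(s)\ll\log(8/|s|)$ there. For a congruence lattice define
$$
\Xi_w(y)=\sum_{t\in\CO_F}\sigma(t)\,\varrho_w(t-y).
$$
The sum is locally finite. Here $t$ is viewed in $\A'$ in the first factor and in $F_{v_0}=\R$ in the second.

\begin{theorem}\label{thm:short}
Let $\Ga$ be a congruence lattice.

{\rm(a)} For every $\ep>0$ there is $\delta>0$ such that, for $1\le h\le x$,
$$
\pi_w^\reg(x+h)-\pi_w^\reg(x)=\int_x^{x+h}\frac{\Xi_w(z^{1/4})}{\log z}\,dz+O(hx^{-\delta}+x^{5/8+\ep}).
$$

{\rm(b)} If $h\le x$ and $h/x^{3/4}\to\infty$, then
$$
\pi_w^\reg(x+h)-\pi_w^\reg(x)=(\mu(w)+o(1))\big(\li(x+h)-\li(x)\big).
$$

{\rm(c)} For some $\Ga$ and $w=1$, the exponent $5/8$ in {\rm(a)} cannot be lowered.
\end{theorem}

By Theorem \ref{thm:all}, statement (b) fails for $\pi^\reg$ and $\tilde\pi$ when $h$ is a small multiple of $x^{3/4}$. The rest of the section contains the proofs. Every $w$ is a difference of two polynomials that are non-negative on $[-2,2]^2$, so we assume $w\ge0$.

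\subsection{The singular classes}

\begin{proposition}\label{pro:sing}
The sum of $\vol_\ga$ over singular classes with $N(\ga)\le x$ is $O(x^{9/10})$. For a congruence lattice it is $O(x^{5/6+\ep})$.
\end{proposition}
\prf
Let $g\ge0$ be a translate of a fixed bump, equal to $1$ on $[\log x-1,\log x]$. Note that $w_r(\pm2)=1$ and $0\le w_r(u_1)\ll\min(1,r^{-2}(4-u_1^2)^{-1})$.

The only singular classes that contribute to $\CL(w_r(u_1)(4-u_2^2),g)$ are the half singular ones with $u_1=\pm2$, and they all have negative sign. Let $\mathcal R$ be the contribution of the regular classes. By Lemma \ref{lem:arith}(b) and Proposition \ref{pro:smooth}, the volume of these half singular classes with $x/e\le N(\ga)\le x$ is
$$
\ll\mathcal R+xr^{-2}+x^{3/4}+x^{1/2}r^4.
$$
Lemma \ref{lem:count}(a) gives $\mathcal R\ll x/r$, and we take $r\asymp x^{1/10}$.

For a congruence lattice take $r\asymp x^{1/12}$. By (\ref{eq:t}), there are $O(x^{1/2}(s+x^{-1/8}))$ polynomials in the range with $4-u_1^2\le s$. By Proposition \ref{pro:mass} each has mass $O(x^{1/2+\ep}s^{1/2})$. Summing over dyadic $s\ge r^{-2}$ gives $\mathcal R\ll x^{1+\ep}r^{-2}$.

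The classes with $u_2=\pm2$ are treated symmetrically. In $\CL(w_r(u_1),g)$ the regular and the fully singular classes both have positive sign. So the latter are bounded by $|\CL(w_r(u_1),g)|$ plus the half singular contribution. Sum over the ranges of $N(\ga)$.
\qed

\subsection{Estimating $\psi_w(x)$}

Let $\kappa$ be a smooth probability density supported in $[0,1]$, and let $1\le T\le x^{1/10}$. Cut the function $l\mapsto\int1_{l\le\log x+s/T}\,\kappa(s)\,ds$ into pieces by a smooth partition of unity. Propositions \ref{pro:smooth} and \ref{pro:sing} then give
\begin{equation}\label{eq:avg}
\int\big(\psi_w(xe^{s/T})-\mu(w)xe^{s/T}\big)\kappa(s)\,ds\ll x^{1/2}T^4+x^{\vartheta},
\end{equation}
with $\vartheta=\frac9{10}$ in general and $\vartheta=\frac56+\ep$ for congruence lattices.

\begin{proposition}\label{pro:psi}
We have $\psi_w(x)=\mu(w)x+O(x^{9/10})$. For a congruence lattice and admissible $\eta$, the remainder is $O(x^{1/2+2/(5+4\eta)+\ep})$.
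\end{proposition}
\prf
The first claim follows from (\ref{eq:avg}) with $T=x^{1/10}$, since $\psi_w$ is increasing.

For the second, take the parameters of case (II), so that $x^{1/2}T^4=x^{1/2+2/(5+4\eta)}$. By (\ref{eq:avg}) it suffices to prove
\begin{equation}\label{eq:inc}
\psi_w(x')-\psi_w(x)=\mu(w)(x'-x)+O(x^{1/2+\ep}T^4)\qquad\text{for }x\le x'\le xe^{1/T}.
\end{equation}
Let $I=(x^{1/4},x'^{1/4}]$. By (\ref{eq:t}), the conditions $x<N(\ga)\le x'$ and $t_2\in I$ differ only for $O(1)$ values of $t_2$. Each value carries $O(x^{1/4})$ polynomials of mass $O(x^{1/2+\ep})$. For $t_2\in I$, formulas (\ref{eq:t}) and (\ref{eq:nu0}) give
$$
\nu_0(f)w(u)=x^{1/2}\big(\omega(t_1/X,t_3/X)+O(T^{-1/2})\big),
$$
where $\omega(u_2,u_1)=\frac2{\pi^2}w(u)\tilde w(u)^{1/2}$ on $[-2,2]^2$ and $\omega=0$ elsewhere. Note that $\int\omega=4\mu(w)$.

The error here and the non-generic polynomials together contribute $O(x^{1+\ep}T^{-3/2})$. By Propositions \ref{pro:mass} and \ref{pro:sum}, the rest is $4\mu(w)x^{3/4}|I|+O(x^{1/2+\ep}T^4)$. Also $4x^{3/4}|I|=x'-x+O(xT^{-2})$. As $T\ge x^{1/11}$, this proves (\ref{eq:inc}).
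\qed

\subsection{Estimating $\pi_w(x)$}

Partial summation, Lemma \ref{lem:count}(b) and Proposition \ref{pro:psi} give the upper bounds of Theorems \ref{thm:all} and \ref{thm:PGT} for $\pi_w^\reg$. Proposition \ref{pro:sing} transfers them to $\pi_w$. The value $\eta=\frac1{19}$ gives the exponent $\frac{175}{198}$, and $\eta=\frac18$ gives $\frac{19}{22}$.

It remains to prove the lower bound of Theorem \ref{thm:all}. The asymptotic holds for all polynomials, so the $u_\ga$ of the regular primitive classes equidistribute with respect to $\mu$. Since $w(0,0)>0$, the set $|u_1u_2|<c$ has measure $\gg c\log(1/c)$ for $w\,d\mu$. So the regular primitive classes with $x<N(\ga)\le2x$ and $|u_1u_2|<c$ have total weight $\gg c\log(1/c)\,x/\log x$.

By (\ref{eq:t}) these classes satisfy $|N(\ga)^{1/4}-t_2(\ga)|\le2c$ for large $x$. Cover $(x,2x]$ by consecutive intervals $(z,z+cz^{3/4}]$. By Lemma \ref{lem:arith}(a), the classes lie in $O(x^{1/4})$ of these intervals, with a constant independent of $c$. The singular classes have total absolute weight $O(x^{9/10})$. So on one of the intervals $\pi_w$ increases by $\gg c\log(1/c)\,x^{3/4}/\log x$, and likewise for $\pi_w^\reg$. For small $c$ this exceeds twice the increase of $\mu(w)\li$. \qed

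\subsection{Short intervals}

We prove Theorem \ref{thm:short}.

(a) Let $X=x^{\ep_0}$ with $\ep_0<\min(\ep/2,1/16)$, and let $I_0=(x^{1/4},(x+h)^{1/4}]$. There are $O(1+hx^{-3/4})$ relevant values $t$ of $t_2$. For each of them let $\Omega_t\subset\R^2$ be the set of $(t_1,t_3)$ for which $|u_1|,|u_2|<2$ and $y\in I_0$. It is semialgebraic of bounded complexity and has diameter $O(x^{1/8})$.

Take a partition of unity by translates of a smooth bump of width $X$. Only $O(x^{1/8}/X)$ of the bumps meet the boundary of $\Omega_t$. They contribute $O(x^{5/8+2\ep_0})$, both to the sum of the masses and to the integral below. On each of the other bumps inside $\Omega_t$, the function $\nu_0w$ is constant up to $O(x^{1/2}(Xx^{-1/8})^{1/2})$. Proposition \ref{pro:mass}, Lemma \ref{lem:generic} and case (I) of Proposition \ref{pro:sum} therefore give, for some $\delta>0$,
$$
\sum_{f\in\Omega_t}m(f)w(u)=\sigma(t)\int_{\Omega_t}\nu_0w\,dt_1dt_3+O\big(x^{1/2-\delta}\mathrm{area}(\Omega_t)+x^{5/8+2\ep_0}\big).
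$$
By (\ref{eq:t}), and since $u_1u_2$ has density $O(\log(8/|s|))$ under Lebesgue measure on the square, the areas add up to $O(hx^{-1/2}\log x)$. By the definition of $\nu_0$, the integral equals
$$
\int_{I_0}4y^3\varrho_{w\CD^2}(t-y-y^{-1})\,dy.
$$
Replace $\CD$ by $1$, and take $y+y^{-1}$ as the new variable, which moves the endpoints by $O(x^{-1/4})$. After summation over $t$, these two steps cost $O((hx^{-1/4}+x^{1/2})\log x)$. Hence, with a smaller $\delta$,
$$
\psi_w(x+h)-\psi_w(x)=\int_x^{x+h}\Xi_w(z^{1/4})\,dz+O(hx^{-\delta}+x^{5/8+\ep}).
$$
Partial summation and Lemma \ref{lem:count}(b) give (a).

(b) The function $y\mapsto\int_y^{y+1}\Xi_w$ is the restriction to the line $F_{v_0}$ of a continuous function on the compact group $\A/F$. That function is a periodisation of the product of $\sigma$ and a continuous function of compact support, and its mean is $\mu(w)$. The line is dense by strong approximation, so translation along it is uniquely ergodic. Therefore the mean of $\Xi_w$ over an interval of length $H$ tends to $\mu(w)$ as $H\to\infty$, uniformly in the position of the interval. Since $|I_0|\asymp hx^{-3/4}\to\infty$ and $\Xi_w\ge0$, statement (b) follows from (a).

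(c) Let $\Ga$ be the norm one group of a maximal order in the division algebra over $\Q$ with invariant $\frac14$ at $2$ and $-\frac14$ at $3$, split elsewhere. Consider the polynomials with
$$
t_3=0,\qquad y_0<t_2\le2y_0,\qquad|t_1|\le y_0^{1/2},
$$
that are congruent to $Z^4+Z^3+1$ modulo $2$ and to $Z^4+Z^3+Z^2+1$ modulo $3$. There are $\gg y_0^{3/2}$ of them. The polynomial $Z^4+Z^3+1$ has Galois group $S_4$, so the non-generic $f$ with $t_3=0$ form a thin set. By the large sieve bound for thin sets \cite[\S13.1]{Se}, applied in squares of side $y_0^{1/2}$, almost all of our polynomials are generic.

They are irreducible modulo $2$ and $3$. So they belong to regular elements of $\CK_2$ and $\CK_3$, because the unramified quartic extension embeds in the local division algebra. At the other primes $c$ is a submersion at the companion matrices. Together with Lemma \ref{lem:local} this shows that $\nu_p(f)\gg1$ uniformly in $p$ and $f$. The Brauer--Siegel theorem gives $L(1,\rho_f)\gg y_0^{-\ep}$. Hence $m(f)\gg y_0^{2-\ep}$ for the generic ones, by Proposition \ref{pro:mass}.

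Some value $t_2=t$ is shared by $\gg y_0^{1/2}$ of these polynomials. As $t_3=0$, formula (\ref{eq:t}) gives $u_1u_2\ll1/y_0$, and so $N(\ga)=t^4+O(t^2)$. Thus near $x=t^4$ there is an interval of length $O(x^{1/2})$ on which $\pi^\reg$ increases by $\gg x^{5/8-\ep}$. The main term in (a) is $O(x^{1/2})$ on that interval. \qed

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.

\bibitem{BR} A. I. Badulescu, D. Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. 146 (2010).

\bibitem{BTZ} F. Brumley, J. Thorner, A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022).

\bibitem{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, J. Math. Sci. 83 (1997).

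\bibitem{CGH} R. Cluckers, I. Glazer, Y. I. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\Z/p^k\Z$-points}, Algebra Number Theory 17 (2023); arXiv:2103.00282.

\bibitem{De} A. Deitmar, \emph{A prime geodesic theorem for higher rank spaces}, arXiv:math/0208206, and \emph{II: singular geodesics}, arXiv:math/0410553.

\bibitem{DP} A. Deitmar, M. Pavey, \emph{A prime geodesic theorem for $\SL_4$}, arXiv:math/0605048.

\bibitem{DE} T. Deng, M. Espinosa, \emph{Beyond endoscopy for $\GL(3,\Q)$: isolation of the residual spectrum via Poisson summation}, arXiv:2603.21506.

\bibitem{DK} W. Duke, E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).

\bibitem{FLN} E. Frenkel, R. Langlands, B. C. Ng\^o, \emph{Formule des traces et fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec 34 (2010).

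\bibitem{GG} B. H. Gross, W. T. Gan, \emph{Haar measure and the Artin conductor}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{Gu} D\v z. Gu\v si\'c, \emph{On the prime geodesic theorem for $\SL_4$}, Int. J. Circuits Systems Signal Process. 14 (2020).

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, Lecture Notes in Math. 162, Springer, 1970.

\bibitem{He} W. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. 223 (1976).

\bibitem{Iw} H. Iwaniec, \emph{Prime geodesic theorem}, J. Reine Angew. Math. 349 (1984).

\bibitem{Ko} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem{La} J.-P. Labesse, \emph{Pseudo-coefficients tr\`es cuspidaux et $K$-th\'eorie}, Math. Ann. 291 (1991).

\bibitem{LS} R. J. Lemke Oliver, A. Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}, arXiv:2405.08383.

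\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and quasi-Riemann hypothesis}, arXiv:2610.26835.

\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem{Ra} B. Randol, \emph{On the asymptotic distribution of closed geodesics on compact Riemann surfaces}, Trans. Amer. Math. Soc. 233 (1977).

\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{SY} K. Soundararajan, M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013).

\bibitem{Sp} B. Speh, \emph{The unitary dual of $\mathrm{Gl}(3,\R)$ and $\mathrm{Gl}(4,\R)$}, Math. Ann. 258 (1981).

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\end{thebibliography}

\end{document}
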